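\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{corC}{COROLLARY C}
\newtheorem*{thmD}{THEOREM D}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\HC}{\mathcal H}
\newcommand{\EC}{\mathcal E}
\newcommand{\DC}{\mathcal D}
\newcommand{\XC}{\mathcal X}
\newcommand{\bG}{\mathbf G}
\newcommand{\cent}[2]{\mathbf C_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf N_{#1}(#2)}
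\newcommand{\zent}[1]{\mathbf Z(#1)}
\newcommand{\oh}[2]{\mathbf O_{#1}(#2)}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\sbs}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Fields of values and Carter subgroups]{Fields of Values and Carter Subgroups of Arbitrary Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $C$ is a Carter subgroup of any finite group $G$, we construct an injection from the linear characters of $C$ into $\Irr(G)$ that preserves fields of values over the $2$-adic numbers, and we show that this is best possible. In particular, $|C/C'|\le k(G)$, with equality only if $G$ is abelian.
\end{abstract}

\maketitle

\section{Introduction}

A {\sl Carter subgroup} of a finite group $G$ is a nilpotent subgroup $C$ with $\norm GC=C$. A solvable group has exactly one conjugacy class of them (\cite{C61}), and an arbitrary finite group has at most one, by a theorem of E.~P.~Vdovin (\cite{V09}). For solvable $G$, I.~M.~Isaacs defined in \cite{Is22} the set ${\rm H}(G)\sbs\Irr(G)$ of {\sl head characters}, which has the same size as the set $\Lin(C)$ of linear characters of $C$. G.~Navarro proved in \cite{N25} that some bijection $\Lin(C)\to{\rm H}(G)$ preserves fields of values over $\Q$. More recently, A.~Arranz (\cite{A26}) obtained a bijection that is equivariant under Galois and group automorphisms, and described the characters above the head characters of a solvable normal subgroup. (See \cite{FGS25} and \cite{H26} for other work on ${\rm H}(G)$.)

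In all of these results, $C$ is a Carter subgroup of a solvable group. Two questions about general groups are raised at the end of \cite{N25}. The first is whether $|C/C'|\le k(G)$, the number of conjugacy classes of $G$, with equality only for abelian $G$. The second is whether $G$ has at least $|P/\Phi(P)|$ rational-valued irreducible characters, where $P$ is the Sylow $2$-subgroup of $C$. The second question has a negative answer. The unitriangular subgroup of $\GL_5(2)$ is a Carter subgroup with $16$ linear characters, all rational, while $\GL_5(2)$ has only $13$ rational irreducible characters (\cite{Atlas}). So the main theorem of \cite{N25} does not extend as it stands.

We show that it does extend, to every finite group, once $\Q$ is replaced by the field $\Q_2$ of $2$-adic numbers. Let $\HC$ be the group of those $\sigma\in{\rm Gal}(\Q^{\rm ab}/\Q)$ which, for each odd $m$, act on the $m$-th roots of unity as a power of the squaring map. This is the decomposition group at $2$.

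\begin{thmA}
Let $G$ be a finite group with a Carter subgroup $C$. Then there is an injection $^*:\Lin(C)\to\Irr(G)$ such that, for every $\lambda\in\Lin(C)$, the following hold.
\begin{enumerate}[{\rm (a)}]
\item $(\lambda^\sigma)^*=(\lambda^*)^\sigma$ for all $\sigma\in\HC$. In particular, $\Q_2(\lambda^*)=\Q_2(\lambda)$.
\item $(\beta_C\lambda)^*=\beta\lambda^*$ for all $\beta\in\Lin(G)$.
\item $\lambda^*$ restricts irreducibly to each $K\nor G$ with $G/K$ nilpotent.
\item If $|G:C|$ is odd, then $\lambda^*(1)$ is odd.
\end{enumerate}
\end{thmA}

Not a single Galois automorphism can be added to $\HC$.

\begin{thmB}
Let $\sigma\in{\rm Gal}(\Q^{\rm ab}/\Q)\setminus\HC$. For infinitely many $n$, the automorphism $\sigma$ fixes fewer irreducible characters of $\GL_n(2)$ than linear characters of its Carter subgroup. In particular, $\Q_2$ cannot be replaced in Theorem A by $\Q$, by $\mathbb R$, or by $\Q_p$ for any odd prime $p$.
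\end{thmB}

Theorem A answers the first question and gives the correct form of the second.

\begin{corC}
Let $G$ be a finite group with a Carter subgroup $C$. Then $|C/C'|\le k(G)$, with equality if and only if $G$ is abelian. If $P$ is the Sylow $2$-subgroup of $C$, then at least $|P/\Phi(P)|$ irreducible characters of $G$ have their values in $\Q_2$.
\end{corC}

For solvable groups, our method provides the canonical bijection whose absence is pointed out in \cite{N25}. Equivariance under Galois and group automorphisms was achieved in \cite{A26}; the new point is that the map is explicit and involves no choices.

\begin{thmD}
Let $C$ be a Carter subgroup of a finite solvable group $G$. There is a choice-free bijection $\Lin(C)\to{\rm H}(G)$. It commutes with ${\rm Gal}(\Q^{\rm ab}/\Q)$, with isomorphisms of pairs $(G,C)$, and with multiplication by $\Lin(G)$.
\end{thmD}

We prove Theorem A by reducing it to almost simple groups, on the model of the reductions of the McKay and Galois--McKay conjectures in \cite{IMN07} and \cite{NSV20}. The proof depends on the classification of finite simple groups, mainly through Vdovin's description of the Carter subgroups of almost simple groups and the theorem of L.~Ruhstorfer and A.~A.~Schaeffer Fry on the inductive Galois--McKay condition for $p=2$ (\cite{RSF25}). Their theorem handles Carter subgroups of odd index. In the other cases characters of even degree may be needed, and we find them directly.

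\section{Abelian sections}

Our notation for characters is that of \cite{Is}. If $N\nor G$, then $\Ext(G|N)$ is the set of $\chi\in\Irr(G)$ with $\chi_N$ irreducible, and $\Ext(G|\theta)$ is the set of extensions to $G$ of $\theta\in\Irr(N)$. A Carter subgroup is clearly a maximal nilpotent subgroup. We also need these consequences of Vdovin's conjugacy theorem.

\begin{lem}\label{carter}
Let $C$ be a Carter subgroup of a finite group $G$.
\begin{enumerate}[{\rm (a)}]
\item Every subgroup containing $C$ is self-normalizing. Hence, if $N\nor G$, then $CN/N$ is a Carter subgroup of $G/N$.
\item If $G$ acts on a set, then distinct fixed points of $C$ lie in distinct $G$-orbits.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the Frattini argument. If $C$ fixes $x$ and $x^g$, then $C$ and $C^{g^{-1}}$ are Carter subgroups of $G_x$. They are conjugate in $G_x$, so $g\in G_x$.
\end{proof}

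\begin{thm}\label{abelian}
Let $L\sbs K$ be normal subgroups of $G$ with $K/L$ abelian. Suppose that $G=KM$, that $K\cap M=L$, that $M/L$ is nilpotent and that $\cent{K/L}M=1$. Then there is a choice-free bijection
$$^*:\Ext(M|L)\to\Ext(G|K)$$
such that $\psi^*$ lies over $\psi_L$ and $\psi^*(1)/\psi(1)$ divides $|K:L|$. It commutes with all Galois automorphisms, with isomorphisms, and with multiplication by $\Lin(G)$.
\end{thm}

\begin{proof}
Write $M_q/L$ for the Sylow $q$-subgroup of $M/L$. Suppose first that $K/L$ is a $p$-group, and that we are given a prime $q\ne p$ with $\cent{K/L}{M_q}=1$. Let $\psi\in\Ext(M|L)$, and let $\chi\in\Ext(G|K)$ lie over $\varphi=\psi_L$. By Gallagher's theorem, the part of $\chi_M$ over $\varphi$ is $\Psi\psi$ for a unique character $\Psi$ of $M/L$. We say that $\chi$ is {\sl attached} to $\psi$ if
\begin{enumerate}[(i)]
\item $\det\Psi$ is trivial on $M_q/L$, and
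\item the principal character has multiplicity prime to $q$ in the restriction of $\Psi$ to the $q$-complement of $M/L$.
\end{enumerate}
This relation is preserved by Galois automorphisms, isomorphisms and multiplication by $\Lin(G)$. We claim that it is a bijection. (The assertion on degrees then follows from Corollary 11.29 of \cite{Is}.)

By Glauberman's lemma (13.8 and 13.9 of \cite{Is}), each $\chi\in\Ext(G|K)$ lies over a unique $M_q$-invariant $\varphi\in\Irr(L)$, which is then $M$-invariant. So we may work over a fixed $M$-invariant $\varphi$. If $\eta\in\Irr(G_\varphi|\varphi)$, then $(\eta^G)_K=(\eta_{K_\varphi})^K$ is irreducible if and only if $\eta_{K_\varphi}$ is, and the part of $(\eta^G)_M$ over $\varphi$ is $\eta_M$. Hence we may assume that $\varphi$ is $G$-invariant. Our relation is preserved by character triple isomorphisms, so we may also assume that $L$ is central (11.28 of \cite{Is}).

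Now $K$ and $M$ are nilpotent. Write $M=Y\times R$, where $R$ is the Sylow $q$-subgroup of $M$. Let $K_0$ be the $q$-complement of $K$, and let $J=K_0Y$. Then $G=J\rtimes R$ and $\cent JR=Y$. If $\alpha\in\Irr(J)$ is $R$-invariant and $\alpha^\circ\in\Irr(Y)$ is its Glauberman correspondent, then $\alpha_Y=e\alpha^\circ+q\Delta$ with $q\nmid e$.

We show that $\alpha_{K_0}$ is irreducible if and only if $\alpha^\circ$ is linear. If $\alpha^\circ$ is linear, then $\alpha$ has no zero on $Y$. If $\alpha_{K_0}$ were reducible, $\alpha$ would be induced from a proper subgroup containing $K_0$ (6.22 of \cite{Is}). As $J/K_0$ is nilpotent, $\alpha$ would vanish off a proper normal subgroup containing $K_0$, and so somewhere on $Y$. Conversely, suppose that $\alpha_{K_0}$ is irreducible, and let $y\in Y$. By Schur's lemma, $\sum_{k\in K_0}y^k$ is represented by a scalar, whence
$$|K_0|\,|\alpha(y)|^2=\alpha(1)\sum_{k\in K_0}\alpha(y^{-1}y^k)\equiv|K_0\cap L|\,\alpha(1)^2\pmod q.$$
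The congruence holds because the summand is constant on $R$-orbits and $\cent{K_0}R=K_0\cap L$. The right side is an integer prime to $q$, so $\alpha^\circ(y)\ne0$. By Burnside's theorem on zeros, $\alpha^\circ$ is linear.

Since $q\nmid\alpha(1)$, the map $\chi\mapsto\det(\chi)_R$ is a bijection $\Ext(G|\alpha)\to\Lin(R)$. Therefore the equations
$$(\chi_J)^\circ=\psi_Y,\qquad\det(\chi)_R=(\psi_R)^{\chi(1)}$$
define a bijection between $\Lin(M)$ and $\Ext(G|K)$. Corresponding characters lie over the same character of $L$, and the two equations are (ii) and (i). This proves the claim.

In general, we argue by induction on $|K:L|$. If $K=L$, we take the identity. Otherwise, let $p$ be the least prime dividing $|K:L|$, and let $V$ be the Sylow $p$-subgroup of $K/L$. Since $\cent VM=1$, there is a least prime $q\ne p$ with $[V,M_q]>1$. Put $N/L=[V,M_q]$. This is a direct summand of $K/L$ as an $M$-module, and $\cent{N/L}{M_q}=1$. We compose the bijection $\Ext(M|L)\to\Ext(NM|N)$ just constructed with the bijection $\Ext(NM|N)\to\Ext(G|K)$ given by induction.
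\end{proof}

\section{The key result}

Theorem A is the case $L=1$ of the following.

\begin{thm}\label{main}
Let $L\nor G$, let $M/L$ be a Carter subgroup of $G/L$, and let $K/L$ be the nilpotent residual of $G/L$. Then there is an injection $^*:\Ext(M|L)\to\Ext(G|K)$ such that:
\begin{enumerate}[{\rm (a)}]
\item $\psi^*$ lies over $\psi_L$;
\item $(\beta_M\psi^\sigma)^*=\beta(\psi^*)^\sigma$ for all $\beta\in\Lin(G)$ and $\sigma\in\HC$;
\item if $|G:M|$ is odd, then so is $\psi^*(1)/\psi(1)$.
\end{enumerate}
\end{thm}

We first isolate what is required of simple groups. Let $S$ be a non-abelian simple group, and let $C\le\Aut(S)$ be a Carter subgroup of $A=SC$. Let $X$ be the universal covering group of $S$, and let $Q\le X$ be the preimage of $C\cap S$. Write $\bar x\in C$ for the image of $x\in Q$, and $\Lambda$ for the set of $C$-invariant linear characters of $Q$.

\begin{defi}
The pair $(S,C)$ is {\sl good} if there are characters $\chi_\lambda$ of $X\rtimes C$, for $\lambda\in\Lambda$, such that:
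\begin{enumerate}[{\rm (G1)}]
\item their restrictions to $X$ are irreducible and pairwise distinct;
\item in a representation affording $\chi_\lambda$, the element $x^{-1}\bar x$ acts as the scalar $\lambda(x)^{-1}$, for all $x\in Q$;
\item $\chi_{\lambda^\sigma}=(\chi_\lambda)^\sigma$ for all $\sigma\in\HC$;
\item if $|A:C|$ is odd, then $\chi_\lambda(1)$ is odd.
\end{enumerate}
\end{defi}

The next result is proved in Section 4.

\begin{thm}\label{good}
If Theorem \ref{main} holds whenever $|G:L|<|A|$, then $(S,C)$ is good.
\end{thm}

Part (a) of the following lemma is due to Vdovin (see \cite{V09}). We include its short proof.

\begin{lem}\label{wreath}
Let $C$ be a Carter subgroup of $G=NC$, where $N=S_1\times\dots\times S_n$ is a non-abelian minimal normal subgroup and the $S_i$ are simple. Let $C_i$ be the group of automorphisms of $S_i$ induced by $\norm C{S_i}$. Let $\hat N=X_1\times\dots\times X_n$ be the universal covering group of $N$, let $Q_i\le X_i$ be the preimage of $C_i\cap S_i$, and let $Q_0\le\hat N$ be the preimage of $C\cap N$. Then:
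\begin{enumerate}[{\rm (a)}]
\item $C_1$ is a Carter subgroup of $S_1C_1$;
\item $Q_0\sbs Q_1\times\dots\times Q_n$, and each $C$-invariant linear character of $Q_0$ has a unique $C$-invariant extension to $Q_1\times\dots\times Q_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P=\prod_i(C_i\cap S_i)$. This is a $C$-invariant nilpotent group containing $C\cap N$. Choose $c_i\in C$ with $S_1^{c_i}=S_i$ and $c_1=1$. If $y\in S_1$ normalizes $C_1$, then $y'=\prod_iy^{c_i}$ satisfies $[y',C]\sbs P$. By Lemma \ref{carter}(a), $y'\in PC\cap N=P$. So $y\in C_1$, which proves (a).

Fix a prime $r$. Let $V=V_1\times\dots\times V_n$ be the Sylow $r$-subgroup of the nilpotent group $\prod_iQ_i$, let $Z=V\cap\zent{\hat N}$, and let $D$ be the $r$-complement of $C$. The group $\cent{V/Z}DC$ is nilpotent, and hence equal to $C$. It follows that
$$V\cap Q_0=\cent VDZ=\cent VD\times[Z,D].$$
Since $C_i$ is nilpotent, $D_i=\norm D{S_i}$ centralizes $V_i/(Z\cap V_i)$. Hence $V_i'=\cent{V_i}{D_i}'$. Projecting onto one coordinate in each $D$-orbit, we obtain $\cent{V'}D=\cent VD'$. By coprime action, the $D$-invariant linear characters of $V$, and also those of $V\cap Q_0$, restrict bijectively onto $\Lin(\cent VD)$. Thus restriction is a $C$-equivariant bijection between these two sets, and (b) follows.
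\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $|G:L|$. We have $G=KM$, and we may assume that $K>L$.

\medskip\noindent{\bf Step 1.} {\sl We may assume that $K/L$ is a non-abelian chief factor.}

If $L<N<K$ with $N\nor G$, then $NM<G$. By induction we have injections
$$\Ext(M|L)\to\Ext(NM|N)\to\Ext(G|K),$$
and their composition is as required. If $K/L$ is an abelian chief factor, then $K\cap M=L$ and $\cent{K/L}M=1$, and Theorem \ref{abelian} applies.

\medskip\noindent{\bf Step 2.} {\sl It suffices to treat those $\psi$ for which $\psi_L$ is $G$-invariant.}

Partition $\Ext(M|L)$ according to the inertia group $I\supseteq M$ of $\psi_L$. Each part is stable under $\Lin(G)$ and $\HC$. By Lemma \ref{carter}(b), characters of $G$ associated with different parts cannot coincide, and $\psi^*$ will determine $\psi_L$. On a part with $I<G$, we apply the injection given by induction for $I$ and then induce to $G$. By the Clifford correspondence for $G$ and for $K$, this is an injection into $\Ext(G|K)$, and it satisfies (a), (b) and (c).

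\medskip\noindent{\bf Step 3.} {\sl Construction of $\psi^*$.}

We use the notation of Lemma \ref{wreath} with $N=K/L$ and $C=M/L$. By induction and Theorem \ref{good}, the pair $(S_1,C_1)$ is good. Let
$$\tilde K=\{(k,x)\in K\times\hat N\mid kL\text{ is the image of }x\}.$$
Then $G$ acts on $\tilde K$, and $\tilde K/L\cong\hat N$ is perfect with trivial Schur multiplier.

Let $\DC$ be a representation affording $\psi$. Since $\psi_L$ is $G$-invariant, $\DC_L$ extends to a unique representation $\Phi$ of $\tilde K$. By uniqueness,
\begin{equation}\label{conj}
\DC(m)^{-1}\Phi(y)\DC(m)=\Phi(y^m)\qquad(m\in M,\ y\in\tilde K).
\end{equation}
By Schur's lemma and \eqref{conj}, there is a $C$-invariant $\lambda_0\in\Lin(Q_0)$ with
\begin{equation}\label{scalar}
\DC(m)=\lambda_0(x)\Phi(m,x)\qquad\text{if }m\in M\cap K\text{ and }(m,x)\in\tilde K.
\end{equation}
Let $\lambda_1\times\dots\times\lambda_n$ be its extension given by Lemma \ref{wreath}(b).

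Take a representation of $X_1\rtimes C_1$ affording $\chi_{\lambda_1}$. Inflate it to $\hat N\rtimes\norm C{S_1}$, and tensor induce it to a representation $\XC$ of $\hat N\rtimes C$. Then $\XC_{\hat N}$ affords an irreducible character $\theta_1\times\dots\times\theta_n$, where $\theta_1=(\chi_{\lambda_1})_{X_1}$. If $x\in Q_0$ has image $c\in C\cap N$, then $x^{-1}c$ acts on the $i$-th tensor factor as the scalar $\lambda_i(x_i)^{-1}$, by (G2). Hence
\begin{equation}\label{scalar2}
\XC(c)=\lambda_0(x)^{-1}\XC(x).
\end{equation}
Now define
$$\mathcal R(k)=\Phi(k,x)\otimes\XC(x),\qquad\mathcal R(m)=\DC(m)\otimes\XC(mL)$$
for $(k,x)\in\tilde K$ and $m\in M$. By \eqref{scalar} and \eqref{scalar2}, the first formula does not depend on $x$, and the two formulas agree on $M\cap K$. By \eqref{conj}, they define a representation of $G=KM$. We let $\psi^*$ be its character.

\medskip\noindent{\bf Step 4.} {\sl Conclusion.}

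By Gallagher's theorem in $\tilde K$, the restriction $(\psi^*)_K$ is irreducible and lies over $\psi_L$. Replacing $\DC$ by $\beta_M\DC$ replaces $\Phi$ by $\beta\Phi$ and does not change $\lambda_0$. Applying $\sigma\in\HC$ to all the matrices and using (G3) completes the proof of (b). If $|G:M|$ is odd, then $C_1$ contains a Sylow $2$-subgroup of $S_1$, and $\psi^*(1)/\psi(1)=\theta_1(1)^n$ is odd by (G4).

Finally, $\psi^*$ determines $\psi_L$ and $\theta_1$. By (G1) it determines $\lambda_1$, hence $\lambda_0$, and hence $\psi_{M\cap K}$ by \eqref{scalar}. So if $\xi^*=\psi^*$, then $\xi=\beta_M\psi$ for some $\beta\in\Lin(G/K)$. Then $\psi^*=\beta\psi^*$, and $\beta=1$ by Gallagher's theorem.
\end{proof}

\section{Almost simple groups}

In this section we prove Theorem \ref{good}, keeping the notation $S,C,A,X,Q,\Lambda$. We write $F_p$ for the standard Frobenius map in characteristic $p$, and $\omega$ for a primitive cube root of unity. Our references for groups of Lie type and their characters are \cite{GLS} and \cite{GM}. We use the following part of Vdovin's classification (\cite{V09}, Tables 7--10 and the theorems that they summarize).

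\begin{thm}[Vdovin]\label{vdovin}
Up to conjugacy in $\Aut(S)$, one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $C$ contains a Sylow $2$-subgroup of $S$.
\item $S$ is of Lie type in characteristic $2$, and $C$ normalizes a Sylow $2$-subgroup of $S$.
\item $S$ is $\PSL_2(3^f)$ or $^2G_2(3^f)$ with $f>1$ odd, and $C$ is $U_0\rtimes\la F_3\ra$ or $(\la t\ra\times U_0)\rtimes\la F_3\ra$, respectively. Here $t$ is an involution fixed by $F_3$, and $U_0$ is a root subgroup of $\PSL_2(3^{f_3})$, with $f_3$ the $3$-part of $f$.
\item $S={\rm P}\Omega_8^+(q)$ with $q$ odd, and $A$ induces a symmetry of order $3$ of the Dynkin diagram.
\end{enumerate}
\end{thm}

\begin{pro}\label{sylow}
Theorem \ref{good} holds in case {\rm (a)}.
\end{pro}

\begin{proof}
The Sylow $2$-subgroup $R$ of the nilpotent group $Q$ is a $C$-invariant Sylow $2$-subgroup of $X$. By \cite{RSF25}, $S$ satisfies the inductive Galois--McKay condition for the prime $2$ (Definition 3.1 of \cite{NSV20}). By Definition 1.5 and Lemma 1.9 of \cite{NSV20}, this gives the following. There is a $C$-invariant subgroup $N$ with $\norm XR\sbs N<X$, and a $(C\times\HC)$-equivariant bijection $\Omega:\Irr_{2'}(N)\to\Irr_{2'}(X)$. For each $C$-invariant $\varphi\in\Irr_{2'}(N)$, there is an $\HC_\varphi$-equivariant bijection
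\begin{equation}\label{rsf}
\Ext(N\rtimes C|\varphi)\to\Ext(X\rtimes C|\Omega(\varphi)),
\end{equation}
and $\Delta=\cent{X\rtimes C}X$ acts by the same scalars in corresponding characters.

Note that $\Delta=\{x^{-1}\bar x\mid x\in Q\}$ is the kernel of $X\rtimes C\to A$, and that $Q\sbs N$. Let $B=N\rtimes C$. Then $B/\Delta$ is a proper subgroup of $A$, and $(Q\rtimes C)/\Delta\cong C$ is a Carter subgroup of it of odd index. By hypothesis, Theorem \ref{main} applies to $\Delta\nor B$.

For $\lambda\in\Lambda$, let $\tilde\lambda\in\Lin(Q\rtimes C)$ be the extension of $\lambda$ that is trivial on $C$, and let $\xi_\lambda=\tilde\lambda^*$. This character has odd degree. Since $\tilde\lambda_\Delta$ is $B$-invariant, $\Delta$ acts by the scalars prescribed in (G2). Also, $\xi_\lambda$ is irreducible on $N\Delta$, so $\varphi_\lambda=(\xi_\lambda)_N$ is irreducible. If $\varphi_\lambda=\varphi_\mu$, then $\xi_\lambda=\beta\xi_\mu$ for some $\beta\in\Lin(B/N)$. Then $\tilde\lambda=\beta\tilde\mu$ by Theorem \ref{main}(b), and $\lambda=\mu$. Thus $\lambda\mapsto\varphi_\lambda$ is an $\HC$-equivariant injection.

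For one $\lambda$ in each $\HC$-orbit, let $\chi_\lambda$ be the image of $\xi_\lambda$ under \eqref{rsf}. It is fixed by $\HC_\lambda$, so we may define the remaining characters by (G3).
\end{proof}

From now on we assume that (a) does not hold, so (G4) is vacuous. We call an extension of a character $\theta$ {\sl stable} if it is fixed by $\HC_\theta$.

\begin{lem}\label{crit}
Let $X_0=X/Z_0$, where $Z_0\sbs\zent X$ is $C$-invariant and lies in the kernel of every $\lambda\in\Lambda$. Suppose that $X_0\nor X_0W$, where $W$ is a finite group inducing $C$ on $S$ with $W\cap X_0=Q/Z_0$. Let $\lambda\mapsto\theta_\lambda$ be an $\HC$-equivariant injection $\Lambda\to\Irr(X_0)$. Suppose that each $\lambda$ and $\theta_\lambda$ have stable extensions $\tilde\lambda$ to $W$ and $\tilde\theta_\lambda$ to $X_0W$, lying over the same linear character of $\cent W{X_0}$. Then $(S,C)$ is good.
\end{lem}

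\begin{proof}
Let $\mathcal T$ afford $\tilde\theta_\lambda$. Let $X$ act through $\mathcal T$, and let $c\in C$ act as $\tilde\lambda(w)^{-1}\mathcal T(w)$, where $w\in W$ induces $c$. This is a well-defined representation of $X\rtimes C$. It satisfies (G2), and its character is fixed by $\HC_\lambda$. We do this for one $\lambda$ in each $\HC$-orbit and use (G3) for the others.
\end{proof}

If $A=S\rtimes E$ and $C=(C\cap S)\rtimes E$, we always take $W=(Q/Z_0)\rtimes E$ and $\tilde\lambda$ trivial on $E$. It is then enough that $\theta_\lambda$ lies over $\lambda_{\zent{X_0}}$ and has a stable extension to $X_0\rtimes E$.

The arguments in the next lemma are standard in work on the Galois--McKay conjecture. Let $\sigma_2\in\HC$ square the roots of unity of odd order and fix those of $2$-power order.

\begin{lem}\label{ext}
Let $N\nor Y$ with $Y/N$ abelian, and let $\theta\in\Irr(N)$ be $Y$-invariant. Then $\theta$ has a stable extension to $Y$ in each of these cases.
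\begin{enumerate}[{\rm (a)}]
\item $|Y:N|$ is odd and $\sigma_2$ fixes $\theta$; or $|Y:N|$ is prime to $6$ and $\sigma_2^2$ fixes $\theta$.
\item $Y=N\rtimes E$ with $E$ a cyclic $r$-group, and $r\nmid[\theta_H,\eta]$ for some $E$-invariant $H\le N$ and some $E$-invariant rational $\eta\in\Lin(H)$.
\item $Y/N$ is cyclic, and $\theta$ has a stable extension to the preimage of each Sylow subgroup of $Y/N$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), let $\sigma$ be $\sigma_2$ or $\sigma_2^2$, accordingly. If $Y/N$ is cyclic, then $\beta\mapsto\beta^\sigma\beta^{-1}$ permutes $\Lin(Y/N)$, so exactly one extension is fixed by $\sigma$. By induction along a series with cyclic factors, the same holds in general. This extension is stable because $\HC$ is abelian. In (b), exactly one extension is such that $E$ acts with determinant $1$ on the $\eta$-homogeneous component. In (c), restriction identifies $\Ext(Y|\theta)$ with the product of the sets of extensions to these preimages.
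\end{proof}

\begin{pro}
The pair $(S,C)$ is good in cases {\rm (c)} and {\rm (d)}.
\end{pro}

\begin{proof}
In case (c), let $q=3^f$ and $E=\la F_3\ra$. We have $X=\SL_2(q)$ or $X=S$, and in both cases $Q$ is the direct product of $U_0$ and a group of order $2$. So $\Lambda$ consists of two rational characters and two complex conjugate pairs with field $\Q(\omega)$. We list six $E$-invariant characters of $X$ of the same kind. By Lemma \ref{ext}(a,c), stability of the extensions needs to be checked only for the non-rational ones, and only for the prime $r=3$.

For $\SL_2(q)$, take $1_X$, the rational character of degree $q-1$ given by a character of order $4$ of the non-split torus, and the pairs of degrees $(q\pm1)/2$. Since $q\equiv3\pmod8$, the faithful ones are those of degrees $q-1$ and $(q+1)/2$, so the central characters can be matched. Lemma \ref{ext}(b) applies with $H=1$.

For $^2G_2(q)$ with $f=2m+1$, take $1_S$, the Steinberg character, and the two pairs of unipotent characters of degrees $3^m(q-1)(q\pm3^{m+1}+1)/2$. These four characters have field $\Q(\omega)$ and take a value $\pm(q-1)/2$ at $t$ (\cite{W66}). Thus $[\theta_{\la t\ra},1]=(\theta(1)+\theta(t))/2$ is prime to $3$, and Lemma \ref{ext}(b) applies.

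Now assume (d), with $q=p^f$. The image of the nilpotent group $A/S\le{\sf S}_4\times\la F_p\ra$ in ${\sf S}_4$ has order $3$. So we may assume that $A=S\rtimes E$ with $E\le\la\tau\ra\times\la F_p\ra$, where $\tau$ is the standard triality. Let $D=\oh{2'}E$. Then $\cent SD$ is $G_2(q_0)$ or $^3D_4(q_0)$ for some odd $q_0$. An $E$-invariant Sylow $2$-subgroup $P$ of this group is self-normalizing in it (\cite{K05}). It is generated by three involutions, being a cyclic group wreathed with a group of order $2$, extended by an involution inverting the base. Since $\norm A{PE}\sbs\norm AD=\cent SDE$, the group $PE$ is a Carter subgroup of $A$, and we may assume that $C=PE$. As $\tau$ acts without nontrivial fixed points on $\zent X$, we may take $X_0=S$, and $\Lambda$ consists of at most eight characters, all rational. By Lemma \ref{ext}(a), it suffices to find eight distinct irreducible characters of $S$ having a rational $\tau$-invariant extension to $S\la F_p\ra$.

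Let $B=UT$ be the standard Borel subgroup of $S$. Seven of the thirteen irreducible constituents of $(1_B)^S$ are $\tau$-invariant, and all are rational. Since $F_p$ fixes every $(B,B)$-double coset, the permutation character of $S\la F_p\ra$ on the cosets of $B\la F_p\ra$ has the same norm as $(1_B)^S$. So it contains exactly one extension of each of the seven, and this extension is rational and $\tau$-invariant.

For the eighth character, let $\eta\in\Lin(B/U)$ be the composition of the central simple root with the quadratic character of $\FF_q^\times$. Let $\psi$ be a non-degenerate linear character of $U$ fixed by $\tau$ and $F_p$. Its Galois conjugates are $T$-conjugate to it, because half the sum of the positive coroots of $D_4$ lies in the coroot lattice. Since $[\eta^S,\psi^S]=1$, the unique common constituent $\theta$ of $\eta^S$ and $\psi^S$ is rational and invariant, and it occurs once in $\eta^S$. It does not occur in $(1_B)^S$, as $\eta\ne1$. Exactly one extension of $\theta$ to $S\la F_p\ra$ lies over the extension of $\eta$ that is trivial on $F_p$, and it is rational and $\tau$-invariant.
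\end{proof}

We turn to case (b). The groups $\Sp_4(2)'$, $G_2(2)'$ and $^2F_4(2)'$ fall under case (a), since their Sylow $2$-subgroups are self-normalizing and their outer automorphism groups are $2$-groups. So $S=\mathbf O^{2'}(\bG^F)$, where $\bG$ is simple of adjoint type and rank $l$ over $\overline\FF_2$, and $F$ is a standard Steinberg map. Let $\mathbf U\mathbf T$ be the standard Borel subgroup, $U=\mathbf U^F$ and $T=\mathbf T^F$.

Let $\EC$ be the group of abstract automorphisms of $\bG$ generated by $F_2$, by the standard graph automorphisms and, in types $B_2$ and $F_4$, by the exceptional map $\rho$ with $\rho^2=F_2$. Then $\Aut(S)=\bG^F\rtimes E$, where $E=\cent\EC F/\la F\ra$, and we may assume that $C\sbs UTE$. Let $E_0$ be the image of $C$ in $E$, and let $\EC_0$ be its preimage in $\EC$.

\begin{lem}\label{two}
Up to conjugacy in $\Aut(S)$, one of the following holds.
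\begin{enumerate}[{\rm (i)}]
\item $F_2\in\EC_0$, $A=S\rtimes E_0$ and $C=\cent UD\rtimes E_0$, where $D=\oh{2'}{E_0}$.
\item $\bG$ has type $A_2$ and $\EC_0=\la F_2\gamma\ra$, where $\gamma$ is the graph automorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T_1=S\cap\cent{\mathbf T}{\EC_0}$. The Carter subgroup $CU/U$ of $\norm AU/U$ centralizes $T_1U/U$, and so contains it. Replacing $C$ by a $U$-conjugate, we have $T_1=\oh{2'}C\cap T_1U$, and then $T_1\sbs\zent C$. By Lemma \ref{carter}(b), no nontrivial element of $T_1$ is real in $S$.

In types $B_2$ and $F_4$, we have $\EC_0=\la\rho^k\ra$ with $k\ge1$, and the longest element of the Weyl group inverts $T_1$. So $T_1=1$, which forces $k\le2$ and $F_2\in\EC_0$. In the other types, the group $\Sigma$ of diagram symmetries induced by the nilpotent group $\EC_0$ has order at most $3$.

Suppose that we are not in type $A_2$ with $\Sigma>1$. Then $\Sigma$ has a regular orbit $J$ consisting of pairwise orthogonal simple roots. Let $\alpha\in J$, write $\EC_0\cap\la F_2\ra=\la F_2^k\ra$ with $k\ge1$, and let $a\in\FF_{2^k}^\times$. The product $t$ of the images of $\alpha^\vee(a)$ under $\EC_0/\la F_2^k\ra$ lies in $T_1$, and $\alpha(t)=a^2$. It is inverted by the product of the reflections in $J$, which is represented in $S$. Hence $a=1$, so $k=1$.

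In type $A_2$ with $\Sigma>1$, let $\la F_2^k\ra$ be the projection of $\EC_0\le\la F_2\ra\times\la\gamma\ra$. The elements $\diag(a,1,a^{-1})$ with $a\in\FF_{2^k}^\times$ are real and lie in $T_1$, so $k=1$. Thus $F_2\in\EC_0$ or (ii) holds.

Finally, suppose that $F_2\in\EC_0$. As $F_2$ acts on $T$ by squaring, all elements of $TF_2$ are $T$-conjugate, and we may assume that $F_2\in CU/U\le TE_0$. Since $\cent T{F_2}=1$, the nilpotent group $CU/U$ meets $T$ trivially. So it centralizes $F_2$, and it equals $E_0$. Now $C$ and $\cent UDE_0$ are Carter subgroups of $UE_0$, and they are conjugate.
\end{proof}

\begin{pro}
The pair $(S,C)$ is good in case {\rm (i)} of Lemma \ref{two}.
\end{pro}

\begin{proof}
The group $E_0$ is abelian, and $D>1$ because we are not in case (a). If the Schur multiplier of $S$ is not exceptional, then $F_2$ acts on $\zent X$ by squaring. The only groups with exceptional multiplier for which $D>1$ is possible are $^2B_2(8)$ and $\Omega_8^+(2)$, and there $D$ has no nontrivial fixed point on $\zent X$. So we may take $X_0=S$, and $\Lambda$ is the set of $E_0$-invariant linear characters of $U_0=\cent UD$. Let $l_0$ be the number of orbits of $\EC_0$ on the nodes of the diagram.

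\medskip\noindent{\bf Step 1.} {\sl There are $2^{l_0}$ irreducible characters of $S$ of odd degree having $\HC$-fixed extensions to $A$.}

The dual group of $\bG$ is simply connected. By \cite{St65}, its semisimple classes are parametrized by $\overline\FF_2^{\,l}$, through the values of the orbit sums of the fundamental weights. Both $F_2$ and $s\mapsto s^2$ square these coordinates, while graph maps permute them (and $\rho$ also squares some of them). Consider the $2^{l_0}$ classes $(s)$ whose coordinates lie in $\FF_2$ and are constant on $\EC_0$-orbits. The corresponding semisimple characters $\chi_s$ of $\bG^F$ have odd degree and are fixed by $E_0$ and by $\HC$.

Since $F_2$ acts by squaring on the abelian group $\bG^F/S$, it fixes exactly one irreducible constituent $\theta_s$ of $(\chi_s)_S$. By uniqueness, $\theta_s$ is fixed by $E_0$ and $\HC$. If $\theta_s=\theta_t$, then the $\beta\in\Lin(\bG^F/S)$ with $\beta\chi_s=\chi_t$ form a coset of a subgroup. This coset is closed under squaring, so it contains $1$, and $\chi_s=\chi_t$. The canonical extension of $\theta_s$ to $S\oh2{E_0}$ (8.16 of \cite{Is}) is fixed by $D$ and $\HC$, and Lemma \ref{ext}(a) extends it to $A$.

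\medskip\noindent{\bf Step 2.} {\sl The generic case.}

Let $\EC_1$ be the preimage of $D$ in $\EC_0$. Then $\EC_1$ is generated by a Steinberg map, or else $\bG$ has type $D_4$ and $\EC_1=\la\tau,F_2^k\ra$ with $\tau$ the triality. So $U_0$ is a Sylow $2$-subgroup of a group of Lie type $G_0=\cent\bG{\EC_1}$, which in the second case is $G_2(2^k)$. Note that $\EC_0/\EC_1$ is a $2$-group, so $G_0$ is a Suzuki or Ree group only if $\EC_1=\la\rho\ra$.

Suppose that $G_0$ is not in the table below. By Lemma 7 of \cite{H74}, $U_0/U_0'$ is the direct product of the images of the simple root subgroups. These are additive groups of finite fields, permuted by $\EC_0$ in $l_0$ orbits, and $F_2$ acts on each as the Frobenius automorphism. Each has only two $F_2$-invariant characters. So $|\Lambda|\le2^{l_0}$, all members of $\Lambda$ are rational, and Step 1 finishes the proof.

\medskip\noindent{\bf Step 3.} {\sl The remaining cases, with $|E_0|$ odd.}

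These are as follows, where $q=2^f$ with $f$ odd. The middle column comes from the commutator relations, and $2^a$ denotes an elementary abelian group.
$$\begin{array}{c|c|c}
G_0&U_0/U_0'&S\\\hline
B_l(2),\ l\ge2&2^{l+1}&\Sp_{2l}(q)\\
F_4(2)&2^5&F_4(q)\\
G_2(2)&2^3&G_2(q),\ D_4(q),\ {}^3D_4(q)\\
{}^2B_2(2)&C_4&{}^2B_2(q)\\
{}^2F_4(2)&C_4\times2^2&{}^2F_4(q)
\end{array}$$
If $|E_0|$ is odd, then by Lemma \ref{ext}(a) we only need enough $E_0$-invariant characters of $S$ that are $\HC$-fixed or have field $\Q(i)$.

The unipotent characters of these groups are fixed by field automorphisms, and eight of those of $D_4(q)$ are fixed by triality (Theorem 2.5 of \cite{M08}). Their fields of values are determined in \cite{G03}. The numbers of $E_0$-invariant rational unipotent characters of $F_4(q)$, $G_2(q)$, $D_4(q)$, $^3D_4(q)$, $^2B_2(q)$ and $^2F_4(q)$ are $33$, $8$, $8$, $8$, $2$ and $11$, respectively. The last two groups also have, respectively, one and four conjugate pairs with field $\Q(i)$. This suffices.

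For $\Sp_{2l}(q)$, the classes $(s)$ of Step 1 correspond to the $2^l$ monic self-reciprocal polynomials of degree $2l$ over $\FF_2$. If $x+1$ has multiplicity $2k$, then the centralizer of $s$ is a Levi subgroup, whose finite group is the product of $\Sp_{2k}(q)$ with general linear and unitary groups. For each unipotent character $\upsilon$ of $\Sp_{2k}(q)$, consider the irreducible character with Jordan parameter $(s,\upsilon\times1)$. Up to sign it is obtained by Lusztig induction, which commutes with $F_2$ and with Galois action. As $\upsilon$ is rational and $F_2$-invariant, and $s$ is conjugate to $s^2$ and to $F_2(s)$, this character is fixed by $E_0$ and $\HC$. The cases $k=0$, $k=1$ and $k\ge2$ occur for $2^{l-1}$, $2^{l-2}$ and $2^{l-2}$ classes, and give $1$, $2$ and at least $6$ choices of $\upsilon$. We obtain at least $10\cdot2^{l-2}>2^{l+1}$ characters.

\medskip\noindent{\bf Step 4.} {\sl The remaining cases, with $|E_0|$ even.}

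Here $S$ is $\Sp_4(q)$ or $F_4(q)$, with $f$ odd, and $E_0=\la\rho\ra$ has order $2f$. The group $U_0/U_0'$ has a subgroup of order $2$ whose quotient is the product of the simple root subgroups. Hence $|\Lambda|\le2\cdot2^{l_0}$, which is $4$ or $8$. Let $\iota=\rho^f$. By Step 1 and Lemma \ref{ext}(a,c), it suffices to find two, respectively four, nontrivial unipotent characters having a rational or $\HC$-fixed extension to $S\la\iota\ra$.

The Steinberg character is one, by Lemma \ref{ext}(b) with $H=UT$. For $F_4(q)$, the same lemma applies to $\phi_{9,2}$ and $\phi_{9,10}$, which are $\iota$-invariant (\cite{M08}) and have multiplicity $9$ in $(1_{UT})^S$. The last character corresponds to the reflection representation of the Hecke algebra (\cite{CIK71}). This is given by
$$T_ie_i=-e_i,\qquad T_ie_j=qe_j+c_{ij}e_i\quad(i\ne j),$$
where $c_{ij}=0$ for non-adjacent nodes, and $c_{ij}c_{ji}$ is $q$ for a simple bond and $2q$ for the double bond. Since $2q$ is a square, we can choose rational $c_{ij}$ that are invariant under the diagram symmetry. Letting $\iota$ permute the $e_i$, we get an absolutely simple module over $\Q$ for the Hecke algebra of $(S\la\iota\ra,UT)$. The corresponding character of $S\la\iota\ra$ is a rational extension, as required.
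\end{proof}

\begin{pro}
The pair $(S,C)$ is good in case {\rm (ii)} of Lemma \ref{two}.
\end{pro}

\begin{proof}
Let $\varpi=F_2\gamma$. Then $F=\varpi^f$ with $f\ge2$, and $S=\PSL_3^\epsilon(q)$, where $q=2^f$ and $\epsilon=(-1)^f$. Note that $3$ divides $q-\epsilon$, and that $9$ does if and only if $3\mid f$. We let $\varpi$ act on $\tilde G=\GL_3^\epsilon(q)$, sending $\diag(a,b,c)$ to $\diag(c^{-2},b^{-2},a^{-2})$. Let $\mu$ be the group of $(q-\epsilon)$-th roots of unity in $\overline\FF_2$, and let $\omega\in\mu$ also denote an element of order $3$.

Let $T_+\le T$ be the image of $\{\diag(1,b,1)\mid b\in\oh3\mu\}$, so that $|T_+:T_+\cap S|=3$. Then $T_+\la\varpi\ra$ is nilpotent, and $T_+$ has a $\varpi$-invariant complement in $T$ on which $\varpi$ has no nontrivial fixed point. Arguing as at the end of Lemma \ref{two}, we may assume that
$$C=U_0Y,\qquad Y=A\cap T_+\la\varpi\ra,\qquad U_0=\cent U{\oh{2'}Y}.$$
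We have $\oh{2'}Y>1$. We may take $X_0=\SL_3^\epsilon(q)$: the multiplier is exceptional only for $q=4$, and then $Y$ contains a diagonal automorphism of order $3$, which has no nontrivial fixed point on $\oh2{\zent X}$.

Fix $\delta\in\Irr(\mu)$ of order $3$. For $j\in\{0,\pm1\}$, let $s_j=\diag(1,\omega^j,1)$, and let $s_j'\in\tilde G$ have characteristic polynomial $x^3-\omega^j$. Denote by $\chi_s$ and $\chi_s^{\rm reg}$ the semisimple and regular characters of $\tilde G$ labelled by $s$. For $s\in\{s_j,s_j'\}$ they are $\varpi$-invariant, have values in $\Q(\omega)$, and have central character $\delta^j$. Complex conjugation replaces $j$ by $-j$. The six characters $\chi_{s_j}$ and $\chi_{s_j}^{\rm reg}$ have distinct irreducible restrictions to $X_0$. Let $\psi$ be a rational, $\varpi$-invariant, non-degenerate linear character of $U$. It occurs exactly once in each regular character.

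Suppose first that $Y\cap T_+>1$. Then $Y$ contains the image of $s_1$, so $U_0\sbs\zent U\cong\FF_q$, on which $\varpi$ acts as the Frobenius automorphism. We have
$$Q/Z_0=U_0\times\{\diag(b,b^{-2},b)\mid b\in\oh3\mu\}.$$
So $\Lambda$ consists of the six characters $\eta\times\delta(b)^j$, where $\eta$ is one of the two invariant characters of $U_0$. Let $W$ be the preimage of $C$ in $\tilde G\rtimes\la\varpi\ra$. Each of these characters extends stably to $W$, by $\diag(a,b,a)\mapsto\delta(b)^j$ and $\varpi\mapsto1$, and this extension restricts to $\delta^j$ on $\cent W{X_0}=\zent{\tilde G}$. We assign to it the restriction of $\chi_{s_j}$ if $\eta=1$, and that of $\chi_{s_j}^{\rm reg}$ otherwise.

It remains to extend these characters stably to $\tilde G\rtimes\la\varpi\ra$. By Lemma \ref{ext}(a,c), only the primes $2$ and $3$ matter. For the regular characters we use Lemma \ref{ext}(b) with $\psi$. Also, $\chi_{s_0}$ is trivial. For $j\ne0$, the degree of $\chi_{s_j}$ is $q^2+\epsilon q+1$, which is odd, and its value at the $\varpi$-fixed involution $u\in\zent U$ is $\epsilon q+1$. So the multiplicity of $1_{\la u\ra}$ is $(q^2+2\epsilon q+2)/2$, which is prime to $3$. Thus Lemma \ref{ext}(b) applies for both primes.

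Suppose now that $Y\cap T_+=1$. Then $|T_+|=3$ and $3\nmid f$. If $t\varpi\in Y$ with $t\in T_+$, then $t^f=(t\varpi)^f\in Y\cap T_+$, so $t=1$. Hence $Y=\la\varpi\ra$ and $A=S\rtimes Y$. The group $U_0$ has four invariant linear characters, all rational. So $\Lambda$ has four members over each of the three characters $\delta^j$ of $\zent{X_0}$.

We assign to them the restriction of $\chi_{s_j}$ and the irreducible constituents of the restriction of $\chi_{s_j'}$. There are three such constituents, because $s_j'$ is conjugate to $\omega s_j'$. Since $s_j'$ is regular, exactly one of them lies over $\psi$. This one is fixed by $\varpi$ and by every Galois automorphism fixing $\chi_{s_j'}$. The same holds for the other two, which are its conjugates under $\la s_1\ra$, because $s_1$ commutes with $\varpi$. All these characters have odd degree and $3\nmid f$, so they have stable extensions by Lemma \ref{ext}.
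\end{proof}

This completes the proof of Theorem \ref{good}, and therefore of Theorems \ref{main} and A. Observe that $A>S$ in every case other than (a). So a Carter subgroup of a non-abelian simple group has odd index.

\section{Head characters and consequences}

We begin with the solvable case.

\begin{proof}[Proof of Theorem D]
If $G$ is nilpotent, then ${\rm H}(G)=\Lin(C)$ and we take the identity. Otherwise, let $K$ be the nilpotent residual of $G$, let $L=K'$, and let $M=LC<G$. Then $K\cap M=L$ (Lemma 2.1 of \cite{N25}), and $\cent{K/L}M=1$.

We use the recursive description of head characters in Section 3 of \cite{N25}. The set ${\rm H}(M)\sbs\Ext(M|L)$ is closed under multiplication by linear characters. The set ${\rm H}(G)$ consists of those $\chi\in\Ext(G|K)$ for which the unique $C$-invariant irreducible constituent of $\chi_L$ lies under a member of ${\rm H}(M)$. Hence the bijection of Theorem \ref{abelian} maps ${\rm H}(M)$ onto ${\rm H}(G)$. We compose it with the bijection $\Lin(C)\to{\rm H}(M)$ given by induction.
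\end{proof}

\begin{proof}[Proof of Corollary C]
The inequality and the last assertion are immediate from Theorem A, and abelian groups give equality. Let $G$ be a non-abelian group of least order with $k(G)=|C/C'|$. Then $G$ is not nilpotent.

Let $L\nor G$. The composition
$$\Lin(C)\to\Ext(LC|L)\to\Irr(G)$$
of two injections from Theorem \ref{main} is onto. So every irreducible character of $G/L$ is the image of a linear character of $LC/L$, and equality also holds for $G/L$. Thus all proper quotients of $G$ are abelian, and $K=G'$ is a minimal normal subgroup and the nilpotent residual of $G$.

By Theorem A(c), every irreducible character of $K$ is $G$-invariant. If $K$ is abelian, then it is central and $G$ is nilpotent. So $K$ is non-abelian simple, and $G$ induces only inner automorphisms on it, by Theorem C of \cite{FS89}. Hence $K$ is isomorphic to a quotient of $G$, and $G=K$. Now $|G:C|$ is odd, so all irreducible characters of $G$ have odd degree by Theorem A(d). This contradicts the It\^o--Michler theorem.
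\end{proof}

\begin{proof}[Proof of Theorem B]
The unitriangular subgroup of $\GL_n(2)$ is a Carter subgroup with $2^{n-1}$ linear characters, all rational. Let $a_n$ be the number of irreducible characters of $\GL_n(2)$ fixed by $\sigma$. By Brauer's permutation lemma, $a_n$ is the number of classes fixed by the corresponding power map.

The classes are parametrized by partition-valued functions on the monic irreducible polynomials $g\ne x$ over $\FF_2$. The power map permutes these polynomials, preserving degrees, and does not change the partitions. Let $\Pi(x)=\prod_{i\ge1}(1-x^i)^{-1}$. If $O$ runs over the orbits of polynomials, and $d(O)$ is the degree of the members of $O$, then for $0<x<1/2$ we have
$$a(x)=\sum_na_nx^n=\prod_O\Pi(x^{d(O)|O|})$$
and
$$b(x)=\sum_nk(\GL_n(2))x^n=\prod_O\Pi(x^{d(O)})^{|O|}=\prod_{i\ge1}\frac{1-x^i}{1-2x^i}.$$
Since $\Pi(y^j)\le\Pi(y)$ and $\Pi(y)\ge(1-y)^{-1}$, it follows that
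\begin{equation}\label{ratio}
a(x)/b(x)\le\prod_{g\text{ not fixed}}(1-x^{\deg g})^{1/2}.
\end{equation}

Choose an odd $m$ such that $\sigma$ does not act as a power of $2$ on the $m$-th roots of unity. A polynomial whose roots have order divisible by $m$ is not fixed. If $m\mid2^d-1$, then at least $(2^d-1)/m$ elements of $\FF_{2^d}^\times$ have order divisible by $m$, and at most $2^{d/2+1}$ lie in proper subfields. So there is $c>0$ such that at least $c2^d/d$ polynomials of degree $d$ are not fixed, for all large multiples $d$ of the order of $2$ modulo $m$. Therefore $\sum_{g\text{ not fixed}}2^{-\deg g}$ diverges, and the right side of \eqref{ratio} tends to $0$ as $x\to1/2$. Since $(1-2x)b(x)$ is bounded, $(1-2x)a(x)\to0$. Hence $a_n<2^{n-1}$ for infinitely many $n$.

For the last assertion, complex conjugation is not in $\HC$ (take $m=7$). Neither is a Frobenius element at an odd prime $p$: take $m=2^d-1>p$ with $p\nmid m$, so that $p$ is not a power of $2$ modulo $m$.
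\end{proof}

Two questions remain. For non-solvable groups, the injection of Theorem A depends on choices, and we do not know whether there is a canonical candidate for its image, that is, a set of head characters of $G$. We also do not know a proof of $|C/C'|\le k(G)$ that avoids the classification of finite simple groups.

\end{document}
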